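# A short proof of the restriction, coproduct and antipode formulas for supercharacters of pattern groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliniaeifard and Thiem determined how the normal lattice supercharacters of a pattern group restrict to a pattern subgroup. From this they obtained the coproduct and antipode of the associated Hopf monoid in the supercharacter basis. We prove the restriction, product and coproduct formulas in a few lines, by writing each supercharacter as a product of functions of single matrix entries. The only character theory used is the decomposition of the regular character. We then derive the antipode formula, and show that its support and signs are the same for every field size $q\ge4$. This threshold is sharp.

## 1. Introduction

### Previous results

Andrews [An] constructed a Hopf monoid on the nonnesting supercharacters of pattern groups, which are indexed by labelled arc diagrams, and described its product and coproduct. Aliniaeifard and Thiem [AT] studied the coarser, unlabelled theory given by Aliniaeifard's normal lattice construction [Al]. Their main result is a restriction rule [AT, Corollary 3.6], together with the resulting structure constants on supercharacters [AT, Theorem 4.6]. They use it to compute the antipode [AT, Theorem 4.9]. All numbering refers to the arXiv version.

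The proof in [AT] is the only one I know of for these statements. It rests on a general restriction theorem for distributive lattices of normal subgroups [AT2, Corollary 3.11 and Theorem 3.13]. That paper develops its formulas through explicit bases of modules, a degree-sum theorem and a trace computation. To apply the general theorem, [AT] verifies its lattice hypotheses, simplifies its signed coefficients, and identifies its index set.

### What is new

1. **A direct proof of the main theorem** (Theorem 1, proved in Section 3). It starts from the definition of the supercharacters and uses no result of [AT] or [AT2]. One identity, proved by subtraction, is applied once to the group and once to the subgroup.
2. **A short derivation of the antipode theorem** (Theorem 3), with the exact support and the leading terms. The printed statement of [AT, Theorem 4.9] needs small corrections, which we list in Section 4.
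3. **A sharp nonvanishing theorem** (Theorem 4). In [AT] the antipode coefficients are shown to be nonzero for sufficiently large $q$. We show that $q\ge4$ suffices for all posets at once, and that neither $q=2$ nor $q=3$ does.

### Credit for ideas

Recovering supercharacters from regular characters of quotients by Möbius inversion is due to Aliniaeifard [Al]. For total orders, the sums in Lemma 2 occur, in inclusion–exclusion form, as the characters that Gagnon [G] attaches to Schröder paths. The point here is that these sums factor over matrix entries, so that restriction becomes a substitution. The cancellation and leading-term arguments in Theorem 3 follow [AT]. The ratio induction in Theorem 4 is of the kind familiar from the Lovász local lemma; see [Sh].

## 2. Definitions and the main theorem

We identify a poset on a finite set $B$ with its set $R$ of strict relations $(i,j)$, called *arcs*. The *pattern group* $U_R$ consists of the $B\times B$ matrices over $\mathbb F_q$ with unit diagonal, arbitrary entries $u_e$ for $e\in R$, and zeros elsewhere.

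Arcs are ordered by nesting:
$$(j,k)\preceq_R(i,l)\quad\text{if}\quad i\le_R j\ \text{ and }\ k\le_R l .$$
The terms *$R$-ideal* (downward closed set) and *$R$-antichain* refer to this order on arcs. Each ideal is generated by a unique antichain $\lambda$, its set of maximal elements, and is then written $\langle\lambda\rangle_R$. For an ideal $I$, put
$$N_I=\{u\in U_R: u_e=0\text{ for all }e\in I\}.$$

The $N_I$ are exactly the normal pattern subgroups of $U_R$, and $N_IN_J=N_{I\cap J}$. For completeness, here is the standard check.

- The matrix units $E_e$ with $e\in R\setminus I$ span a two-sided ideal of the incidence algebra. So $N_I=U_{R\setminus I}$ is a normal pattern subgroup.
- Conjugating $1+E_{jk}$ by $1+E_{ij}$ adds $E_{ik}$, and conjugating it by $1-E_{kl}$ adds $E_{jl}$. So if $U_O$ is normal in $U_R$, then $R\setminus O$ is an ideal.
- We have $N_IN_J\subseteq N_{I\cap J}$, and both sides have order $|N_I||N_J|/|N_{I\cup J}|$.

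Thus the kernel of each irreducible character $\psi$ of $U_R$ contains a unique largest subgroup of the form $N_I$. The *supercharacter* of [AT] indexed by an $R$-antichain $\lambda$ is
$$\chi_R^\lambda=\sum_\psi\psi(1)\psi,$$
summed over those $\psi$ for which this largest subgroup is $N_{\langle\lambda\rangle_R}$. For such $\psi$ and any ideal $J$,
$$N_J\subseteq\ker\psi\iff\lambda\subseteq J. \tag{1}$$

For posets $P,P'$ on disjoint sets $A,A'$, let $P\cdot P'=P\cup P'\cup(A\times A')$ be their ordinal sum. The complex functions on all pattern groups form a connected Hopf monoid [An, AT], with the following operations.

- The product $m_{A,A'}$ is inflation along the projection $U_{P\cdot P'}\to U_P\times U_{P'}=U_{P\cup P'}$.
- The coproduct $\Delta_{A,A'}$ is restriction from $U_R$ to $U_{R|_A}\times U_{R|_{A'}}$, where $R$ is a poset on $A\sqcup A'$.

**Theorem 1** (Aliniaeifard–Thiem). *Let $\lambda$ be an $R$-antichain and let $I=\langle\lambda\rangle_R$. For a poset $Q\subseteq R$ on the same set $B$, put*
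$$c(Q)=q^{|I\setminus Q|}\,(1-q^{-1})^{|\lambda\setminus Q|}.$$

*(a) Restriction. Summing over $Q$-antichains $\nu$,*
$$\operatorname{Res}^{U_R}_{U_Q}\chi_R^\lambda=c(Q)\sum_{\lambda\cap Q\subseteq\nu\subseteq I}\chi_Q^\nu .$$

*(b) Product. For posets $P,P'$ on disjoint sets $A,A'$, a $P$-antichain $\mu$ and a $P'$-antichain $\mu'$,*
$$m_{A,A'}(\chi_P^\mu\otimes\chi_{P'}^{\mu'})=\chi_{P\cdot P'}^{\mu\cup\mu'} .$$

*(c) Coproduct. Let $B=A\sqcup A'$, $P=R|_A$ and $P'=R|_{A'}$. Summing over $P$-antichains $\mu$ and $P'$-antichains $\mu'$,*
$$\Delta_{A,A'}\chi_R^\lambda=c(P\cup P')\sum_{\substack{\lambda\cap P\subseteq\mu\subseteq I\\ \lambda\cap P'\subseteq\mu'\subseteq I}}\chi_P^\mu\otimes\chi_{P'}^{\mu'} .$$

## 3. Proof of the main theorem

For a matrix $u$, put $x_e(u)=q$ if $u_e=0$, and $x_e(u)=0$ otherwise. Products of these functions are pointwise.

**Lemma 2.** *Let $J$ be an $R$-ideal and let $\alpha$ be any set of maximal elements of $J$. Summing over $R$-antichains $\nu$, we have on $U_R$*
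$$\sum_{\alpha\subseteq\nu\subseteq J}\chi_R^\nu=\prod_{e\in\alpha}(x_e-1)\prod_{e\in J\setminus\alpha}x_e .$$

*Proof.* Induct on $|\alpha|$. If $\alpha=\emptyset$, then by (1) the left side is the regular character of $U_R/N_J$. It equals $q^{|J|}$ on $N_J$ and $0$ elsewhere, and so does the right side. If $e\in\alpha$, subtract the identity for $(J\setminus\{e\},\,\alpha\setminus\{e\})$ from the identity for $(J,\,\alpha\setminus\{e\})$. ∎

*Proof of Theorem 1.* The only $R$-antichain between $\lambda$ and $I$ is $\lambda$ itself. So the lemma gives
$$\chi_R^\lambda=\prod_{e\in\lambda}(x_e-1)\prod_{e\in I\setminus\lambda}x_e. \tag{2}$$

(a) On $U_Q$ we have $x_e=q$ for all $e\in R\setminus Q$, and the corresponding factors of (2) multiply to $c(Q)$. Nesting in $Q$ implies nesting in $R$. Hence $I\cap Q$ is a $Q$-ideal, and the arcs of $\lambda\cap Q$ are maximal in it. By the lemma for $Q$, with $J=I\cap Q$ and $\alpha=\lambda\cap Q$, the remaining factors of (2) multiply to the stated sum.

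(b) In both $P\cup P'$ and $P\cdot P'$, an arc of $P$ has the same arcs below it as it has in $P$, and likewise for $P'$. So in both posets $\mu\cup\mu'$ is an antichain generating $\langle\mu\rangle_P\cup\langle\mu'\rangle_{P'}$. By (2), the three functions
$$\chi_P^\mu\otimes\chi_{P'}^{\mu'},\qquad \chi_{P\cup P'}^{\mu\cup\mu'},\qquad \chi_{P\cdot P'}^{\mu\cup\mu'} \tag{3}$$
are the same expression in the $x_e$. Thus the first two are equal, and the third is their inflation.

(c) Apply (a) with $Q=P\cup P'$, and use (3). ∎

For example, if $R$ is the chain $1<2<3$, then $\chi_R^{\{(1,3)\}}=(x_{13}-1)x_{12}x_{23}$. For $Q=\{(1,2)\}$, its restriction to $U_Q$ is
$$q(q-1)x_{12}=q(q-1)\bigl(\chi_Q^\emptyset+\chi_Q^{\{(1,2)\}}\bigr).$$

### The notation of [AT]

Evaluating (2) at the identity gives
$$\chi_R^\lambda(1)=q^{|I|}(1-q^{-1})^{|\lambda|}. \tag{4}$$
In particular the supercharacters are nonzero. They have disjoint sets of constituents, so they are linearly independent.

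Put $\alpha=\lambda\cap Q$, $J=I\cap Q$ and $K=\langle\alpha\rangle_Q$. In [AT], the objects $U_Q$, $N_I$, $\alpha$ and $J\setminus K$ are called $\mathrm{UT}_Q$, $\mathrm{UT}_\lambda$, $\lambda_Q$ and $\mathrm{Int}^\lambda_{\lambda_Q}$. By (4), the coefficient given there is
$$\frac{|\mathrm{UT}_\lambda\cap\mathrm{UT}_Q|}{|\mathrm{UT}_{\lambda_Q}|}\cdot\frac{\chi^\lambda(1)}{\chi^{\lambda_Q}(1)}=q^{|K|-|J|}\cdot q^{|I|-|K|}(1-q^{-1})^{|\lambda\setminus Q|}=c(Q).$$

The summation condition there, $\mathrm{UT}_{\lambda_Q}\supseteq\mathrm{UT}_\nu\supseteq\mathrm{UT}_\lambda\cap\mathrm{UT}_Q$, says that $K\subseteq\langle\nu\rangle_Q\subseteq J$. Since the arcs of $\alpha$ are maximal in $J$, this is equivalent to $\alpha\subseteq\nu\subseteq J$. For the same reason, it is equivalent to $\nu$ being the union of $\alpha$ and an arbitrary antichain of $J\setminus K$.

So Theorem 1 is exactly [AT, Corollary 3.6 and Theorem 4.6], with both descriptions of the index set in [AT, Lemma 3.7].

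## 4. The antipode

Keep $R$, $\lambda$ and $I$ as in Theorem 1, with $B\neq\emptyset$. A *composition* $F=(F_1,\dots,F_\ell)$ of $B$ is an ordered partition into $\ell=\ell(F)$ nonempty blocks. It *cuts* an arc if the ends of the arc lie in different blocks. Put
$$R_F=R|_{F_1}\cup\dots\cup R|_{F_\ell},\qquad R^F=R|_{F_1}\cdots R|_{F_\ell},\qquad d(F)=|I\setminus R_F| .$$

We use Takeuchi's formula [AM, §8.4]: in a connected Hopf monoid, the antipode on a nonempty set $B$ is
$$S=\sum_F(-1)^{\ell(F)}m_F\Delta_F ,$$
where $m_F$ and $\Delta_F$ are the iterated product and coproduct. Here $m_F\Delta_F$ is restriction to $U_{R_F}$ followed by inflation to $U_{R^F}$.

Let $P$ be a poset on $B$ and let $\nu\subseteq I$ be a $P$-antichain. Call $F$ *admissible* for $(P,\nu)$ if $R^F=P$, and $F$ cuts every arc of $\lambda\setminus\nu$ and no arc of $\nu$.

The sets $X\subseteq B$ with $X\times(B\setminus X)\subseteq P$ form a chain, by antisymmetry. Its successive differences form a composition
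$$L=L_1\,|\,L_2\,|\cdots|\,L_r,$$
the finest decomposition of $P$ as an ordinal sum. Every $F$ with $R^F=P$ is obtained from $L$ by erasing bars. Call the $t$-th bar *neutral* if $L_t\times L_{t+1}\subseteq R\setminus I$.

**Theorem 3.** *Summing over posets $P$ on $B$ and $P$-antichains $\nu\subseteq I$, we have $S(\chi_R^\lambda)=\sum a_{P,\nu}\,\chi_P^\nu$, where*
$$a_{P,\nu}=(1-q^{-1})^{|\lambda\setminus\nu|}\sum_{F\text{ admissible}}(-1)^{\ell(F)}q^{d(F)}. \tag{5}$$

*(i) If there is no admissible composition, or if $P$ has a neutral bar, then $a_{P,\nu}=0$.*

*(ii) Otherwise there is a unique finest admissible composition $M$, and $a_{P,\nu}$ is a nonzero polynomial in $q$ with leading term $(-1)^{\ell(M)}q^{d(M)}$.*

*Proof.* By Theorem 1(a) and (3),
$$m_F\Delta_F\chi_R^\lambda=c(R_F)\sum_\nu\chi^\nu_{R^F},$$
summed over the $R^F$-antichains $\nu$ with $\lambda\cap R_F\subseteq\nu\subseteq I\cap R_F$. These are the $\nu\subseteq I$ for which $F$ is admissible, and they satisfy $\lambda\setminus R_F=\lambda\setminus\nu$. Takeuchi's formula now gives (5). This is a polynomial in $q$, because $d(F)\ge|\lambda\setminus\nu|$ for admissible $F$.

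Assume from now on that an admissible composition exists. Then $R$ and $P$ agree on each $L_t$. By transitivity, a coarsening $F$ of $L$ therefore satisfies
$$R^F=P\iff L_t\times L_{t+1}\subseteq R\ \text{ for every erased bar }t. \tag{6}$$

(i) Let bar $t$ be neutral. By (6), erasing or restoring it preserves the condition $R^F=P$. An arc of $R_F$ passing over this bar lies above an arc of $L_t\times L_{t+1}$ in the nesting order, so it is not in $I$. Toggling the bar thus preserves $I\cap R_F$, and with it admissibility and $d(F)$. It changes the sign, so the terms of (5) cancel in pairs.

(ii) Obtain $M$ from $L$ by erasing exactly the bars over which an arc of $\nu$ passes. Every admissible composition coarsens $M$, so $M$ is admissible by (6). Any other admissible $F$ erases a further bar $t$. By (6) we have $L_t\times L_{t+1}\subseteq R$. Since the bar is not neutral, this set contains an arc of $I$. That arc is cut by $M$ but not by $F$, so $d(F)<d(M)$. ∎

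**Remark.** The same argument treats the subgroup basis; compare [AT, Proposition 4.8]. Let $\delta_{R,I}$ be the indicator function of $N_I$ in $U_R$. Then $m_F\Delta_F\delta_{R,I}=\delta_{R^F,\,I\cap R_F}$, and toggling a neutral bar gives
$$S(\delta_{R,I})=\sum_{F:\ R^F\text{ has no neutral bar}}(-1)^{\ell(F)}\,\delta_{R^F,\,I\cap R_F}.$$
These terms are distinct, since such an $F$ erases bar $t$ of $R^F$ exactly when $I\cap R_F$ meets $L_t\times L_{t+1}$.

### Comparison with [AT, Theorem 4.9]

In [AT], the set $\{F:R^F=P\}$ is called $\mathrm{Fac}_R(P)$, and the other two admissibility conditions are written $\nu_F=\nu$ and $\lambda_F=\lambda\cap\nu$. The set $\mathrm{Res}^\lambda$ consists of the $\nu$ that occur in a restriction to some $U_{R_F}$, so it contains every $\nu$ that has an admissible composition.

The term "$\lambda$-atomic" means that $\mathrm{Fac}_R(P)$ is nonempty and $P$ has no neutral bar. In [AT] neutrality is tested only on pairs from a maximal element of $L_t$ to a minimal element of $L_{t+1}$. This is equivalent because $R\setminus I$ is upward closed.

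By (4), formula (5) reads
$$a_{P,\nu}=-q^{|\lambda\cap\nu|}\cdot\frac{\chi^\lambda(1)}{(q-1)^{|\lambda\cap\nu|}}\sum_{F\text{ admissible}}(-1)^{\ell(F)-1}\frac{|\mathrm{UT}_\lambda\cap U_{R_F}|}{|U_{R_F}|}.$$
Thus Theorem 3 gives [AT, Theorem 4.9], with three necessary corrections to the arXiv text.

1. The factor $-q^{|\lambda\cap\nu|}$ is missing there. For $R=P=\lambda=\nu=\{(1,2)\}$ the coefficient is $-1$, while the printed formula gives $1/q$.
2. The blocks of a factorization must be allowed to be arbitrary induced subposets, not only convex ones. Let $R$ be $1<2<3$, let $P$ be $1<3<2$, and let $\lambda=\nu=\{(1,3)\}$. The coefficient is $q^2$, and it comes from $F=13\,|\,2$.
3. The nonvanishing assertion requires the inner sum to be nonempty, as the proof in [AT] assumes. With the same $R,P,\lambda$ and with $\nu=\{(1,2)\}$, the sum is empty.

## 5. Nonvanishing for all $q\ge4$

This section strengthens the nonvanishing assertion and is not needed for the proofs above.

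**Theorem 4.** *In case (ii) of Theorem 3, we have $(-1)^{\ell(M)}a_{P,\nu}>0$ for every $q\ge4$. Hence the support and signs of $S(\chi_R^\lambda)$ are the same for all $q\ge4$. For $q=2$ and for $q=3$, a coefficient in case (ii) can vanish.*

*Proof.* Write $M=(M_1,\dots,M_k)$. For $0\le i<j\le k$, let $X_{ij}=M_{i+1}\cup\dots\cup M_j$. Call $X_{ij}$ *good* if $R$ and $P$ agree on it and no arc of $\lambda\setminus\nu$ has both ends in it. The admissible compositions are exactly the coarsenings of $M$ all of whose blocks are good.

Let $n_{ij}$ be the number of arcs of $I$ that have both ends in $X_{ij}$ and are cut by $M$. Put $w_{ij}=q^{-n_{ij}}$ if $X_{ij}$ is good, and $w_{ij}=0$ otherwise. Then $w_{j-1,j}=1$, and
$$0\le w_{i-1,j}\le w_{ij}/q\qquad(1\le i<j). \tag{7}$$
Indeed, suppose $X_{i-1,j}$ is good. Then so is $X_{ij}$, and $M_i\times M_{i+1}\subseteq R$. The bar between $M_i$ and $M_{i+1}$ is not neutral, so some arc of $I$ joins these two blocks. Hence $n_{i-1,j}>n_{ij}$.

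Define
$$Z_0=1,\qquad Z_j=\sum_{i=0}^{j-1}(-1)^{j-1-i}\,w_{ij}Z_i\quad(1\le j\le k).$$
Expanding the recursion gives
$$Z_k=\sum_{F\text{ admissible}}(-1)^{k-\ell(F)}q^{d(F)-d(M)} .$$
By (5), it suffices to show that $Z_k>0$.

We prove by induction that $Z_j\ge Z_{j-1}/2>0$. This holds for $j=1$, since $Z_1=1$. Let $j\ge2$ and put $b_i=w_{ij}Z_i$. By (7) and the induction hypothesis,
$$0\le b_{i-1}\le\frac2q\,b_i\le\frac12\,b_i\qquad(1\le i<j).$$
So $Z_j=b_{j-1}-b_{j-2}+\cdots$ is an alternating sum of nonincreasing nonnegative terms, and
$$Z_j\ge b_{j-1}-b_{j-2}\ge b_{j-1}/2=Z_{j-1}/2 .$$

For sharpness, let $R=P$ be the chain $1<\dots<n$ with $n\ge3$. Take $\lambda=\{(i,i+2):1\le i\le n-2\}$ and $\nu=\emptyset$. No bar is neutral. The admissible compositions split the chain into consecutive blocks of size at most two, and $d(F)=(n-2)+(\ell(F)-1)$. Formula (5) gives
$$a_{P,\emptyset}=(q-1)(-q^2+2q)=-q(q-1)(q-2)\qquad\text{for }n=3,$$
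$$a_{P,\emptyset}=(q-1)^3(-q^4+4q^3-3q^2)=-q^2(q-1)^4(q-3)\qquad\text{for }n=5.$$
These vanish at $q=2$ and $q=3$ respectively. ∎

The zero at $q=2$ was already observed in [AT].
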